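\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\vth}{\vartheta}
\newcommand{\vph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\hv}{\hat v}
\newcommand{\hw}{\hat w}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Pf}{\mathrm{Pf}\!\!\int}
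\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Conformal TBA for small crepant resolutions\\ on the whole fiber torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Riemann--Hilbert problem attached to the Donaldson--Thomas invariants of any small crepant resolution, for all real values of the fiber coordinates. The known solutions depend on a summation prescription, and they are singular in the twistor parameter as soon as the D0-brane angle $\vph$ is non-zero. Ours is the conformal limit of the absolutely convergent integrals of Gaiotto, Moore and Neitzke. It has neither zeros nor singularities, admits a $\tau$ function, and is fixed uniquely by its asymptotics. We show that the usual requirement of polynomial growth must be relaxed, and decide when it can be met for rational $\vph$. For irrational $\vph$ with irrationality exponent $\nu$, the logarithm of the solution, maximized over the other angles, has order of growth exactly $2-3/\nu$. We also write the solution as a product of double and triple sine functions along the continued fraction of $\vph$. The three prescriptions of Alexandrov and Pioline reappear as its value and its one-sided limits at $\vph=0$.
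\end{abstract}

\tableofcontents

\section{Introduction}

Gaiotto, Moore and Neitzke \cite{GMN} describe the moduli space of an $\mathcal N=2$ theory on a circle of radius $R$ by integral equations of TBA type, whose input is the set of BPS indices $\Omega(\gamma)$. In the conformal limit $R\to0$ \cite{Gai} these equations turn, at least formally, into the Riemann--Hilbert (RH) problem which Bridgeland attached to Donaldson--Thomas (DT) invariants \cite{Br1,APh}. The unknowns are Darboux coordinates $\cX_\gamma$. They depend on the central charges, on a twistor parameter $t$, and on fiber coordinates $\vth_\gamma$ which fix the constant term at $t=0$. When the spectrum is finite and uncoupled, the solution is a finite product of Gamma functions \cite{Br1,Bar}.

The simplest infinite spectra come from small crepant resolutions. They consist of finitely many towers of D2-D0 charges $\beta+k\delta$, with fiber coordinates $\vth_\beta+k\vph$. On the zero section $\vth=\vph=0$, Bridgeland solved the problem for the conifold in terms of multiple sine functions \cite{Br2}. This solution was related to Borel summation in \cite{ASTT}, and a relation to the conformal limit was conjectured in \cite{AST}. Koseki has recently extended the construction to flopping contractions \cite{Kos}, and Bridgeland and Tulli have treated the fiber classes of elliptic threefolds without a condition at infinity \cite{BT}. Both of these works stay on the zero section.

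Away from the zero section, the most complete results are those of Alexandrov and Pioline \cite{AP}, which contain the solution of \cite{Br3} as a special case. They obtain Darboux coordinates, a $\tau$ function and a Plebanski potential for every small crepant resolution, but several difficulties remain. The sum over $k$ is defined by a prescription, with three choices $\epsilon\in\{0,\pm\}$ for each tower, and there is no uniqueness theorem. The answer is not periodic in $\vph$. Finally, every choice leads to an essential singularity at $t=w/\vph$, where $w$ is the D0-brane central charge, and this was thought to be unavoidable. In this work we remove these difficulties for all real fiber coordinates.

\subsubsection*{Summary of the main results}

Let $\cY_i$ and $\cY_0$ be the corrections to the logarithms of the Darboux coordinates dual to the D2 and D0 charges. We write $\ex(x)=e^{2\pi\I x}$ and denote the fractional part by $\{x\}$. The other notation is that of \S\ref{sec-problem}. Our solution is
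\begin{equation}
\cY^r_\mu(t)=\frac1{2\pi w}\sum_{\beta\in B_0}n_\beta\sum_{n=1}^\infty\frac{\ex(n\vth_\beta)}{n}
\int_r\de\sigma\,e^{-2\pi n\sigma/t}\,\kappa_\mu\,\cK(u_\beta,n\vph),
\qquad u_\beta=\frac{v_\beta+\I\sigma}{w},
\label{sol}
\end{equation}
where $r$ is any ray which is not a BPS ray, $\kappa_i=\beta_i$, $\kappa_0=-u_\beta$, and
\begin{equation}
\cK(u,x)=\lim_{K\to\infty}\sum_{|k|\le K}\frac{\ex(kx)}{u+k}=
\begin{cases}
\pi\,e^{-2\pi\I(\{x\}-\frac12)u}/\sin\pi u,& x\in\IR\setminus\IZ,\\
\pi\cot\pi u,& x\in\IZ.
\end{cases}
\label{kernel}
\end{equation}
We prove the following statements about it.
\begin{itemize}
\item It is the limit $R\to0$ of the finite radius coordinates, once an explicit multiple of $t/w$ is subtracted from $\cY_0$ (Theorem \ref{thm-limit}). No summation prescription is chosen.

\item It is holomorphic on the entire half-plane centered on $r$, and it is the unique solution of the RH problem stated in \S\ref{subsec-RH} (Theorem \ref{thm-RH}). For almost every $\vph$, the condition $\cY_\mu=o(|t|)$ at infinity already singles it out.

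\item Its growth depends on the arithmetic of $\vph$ (Theorem \ref{thm-growth}). If $\vph$ has irrationality exponent $\nu$, the optimal orders of growth, uniformly in $\vth$, are $1-2/\nu$ for $\cY_i$ and $2-3/\nu$ for $\cY_0$. If $\vph=p/q$, Darboux coordinates of polynomial growth exist if and only if $V(\vth)=\sum_{\beta\in B_0}n_\beta\Li_3(\ex(\vth_\beta))$ and its gradient vanish at $q\vth$ (Corollary \ref{cor}). This can fail even on the zero section, so the growth condition used in \cite{AP,Kos} has to be weakened.

\item It has a $\tau$ function, whose expansion at small $t$ we compute to all orders (Theorem \ref{thm-tau}).

\item It equals a sum of logarithms of double and triple sine functions, indexed by the convergents of the continued fraction of $\vph$ (Theorem \ref{thm-cf}). For rational $\vph$ this is a finite closed formula.
\end{itemize}
The solution is continuous in $\vph$ at irrational points, and at rational points it jumps by an explicit polynomial in $t$. Discontinuities of this kind led the authors of \cite{AP} to discard the summation at real $\vph$. We show that they are forced by the RH problem, and that the jump at $\vph=0$ is exactly the ambiguity $\epsilon$. Our method also yields the two integral representations of the triple sine function in \cite[Conjecture 1]{AP}, with one argument corrected.

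\medskip

We state the problem in \S\ref{sec-problem} and examine the singularities of the known solutions in \S\ref{sec-old}. The new solution is studied in \S\ref{sec-new} and expressed through multiple sines in \S\ref{sec-sine}. Appendix \ref{ap-id} lists some classical identities, Appendix \ref{ap-dio} contains the Diophantine estimates, and Appendix \ref{ap-wor} proves the integral representations.

\section{RH problem with real fiber coordinates}
\label{sec-problem}

\subsection{BPS data}

We follow the conventions of \cite[\S2]{AP}, and use only the following features of the threefold $X$. There is a finite set $B=-B$ of non-zero classes in the lattice $H_2(X,\IZ)\ne0$, spanning it over $\IQ$, with non-zero Gopakumar--Vafa invariants $n_\beta=n_{-\beta}$. We set $B_0=B\cup\{0\}$ and $n_0=-\chi_X$.\footnote{This number is called $\tilde n_0$ in \cite{AP}.} The DT invariants are
\begin{equation}
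\Omega(\beta+k\delta)=n_\beta,\qquad \beta\in B_0,\quad k\in\IZ,\quad(\beta,k)\ne(0,0),
\end{equation}
and vanish on all other charges. For $\gamma=\beta+k\delta$ we write $\gamma_0=k$, $\gamma_i=\beta_i$ and
\begin{equation}
Z_\gamma=v_\beta+kw,\qquad \vth_\gamma=\vth_\beta+k\vph,\qquad \cX_\gamma(t)=\ex(\vth_\gamma-Z_\gamma/t),
\end{equation}
where $v_\beta=\beta_iv^i$ and $\vth_\beta=\beta_i\vth^i$. We assume that $w\ne0$ and that $z_\beta=v_\beta/w\notin\IZ$ for $\beta\in B$.

The coordinates $\vth^i$ and $\vph$ are real angles, as they are at finite radius. For $\vph$ this is no restriction when $\chi_X\neq0$: if $\Im\vph\ne0$, the series which defines the jump across one of the two D0-brane rays diverges at large $|t|$.

The BPS rays are $\ell_\gamma=\I Z_\gamma\IR^+$, for the charges $\gamma$ above. All other rays will be called \emph{admissible}. The BPS rays accumulate only on $\ell_{\pm\delta}$, so an admissible ray $r$ stays at a positive angle from all of them. We denote by $\IH_r$ the open half-plane centered on $r$, and set
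\begin{equation}
\eta_r=\sgn\Re(\sigma/w),\qquad\sigma\in r.
\end{equation}
This sign flips across $\ell_{\pm\delta}$. Limits and bounds in $t$ are always meant uniformly in closed subsectors of $\IH_r$.

\subsection{Statement of the problem}
\label{subsec-RH}

We use the formulation in half-planes of \cite{Br1}. Restricting $\cY^r_\mu$ to $t\in r$ gives back the piecewise holomorphic functions of \cite{AP}.

\begin{prob}
\label{probRH}
Let $d_i=1$ and $d_0=2$. For each admissible ray $r$, find holomorphic functions $\cY_\mu^r$ on $\IH_r$ with the following properties.
\begin{enumerate}
\item Jumps: if $\Delta$ is a sector of angle less than $\pi$, swept anticlockwise from $r_1$ to $r_2$, then on $\IH_{r_1}\cap\IH_{r_2}$
\begin{equation}
\cY^{r_1}_\mu-\cY^{r_2}_\mu=-\sum_{\ell_\gamma\subset\Delta}\Omega(\gamma)\,\gamma_\mu\log(1-\cX_\gamma).
\label{jump}
\end{equation}
\item Limit at zero: $\cY^r_\mu\to0$ as $t\to0$.
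\item Growth: as $t\to\infty$, $\cY^r_\mu=O(|t|^{d_\mu})$ and $\cY^r_\mu(t)+(-1)^{d_\mu}\cY^{-r}_\mu(-t)=o(|t|^{d_\mu})$.
\item Normalization: $w\cY^r_0+v^i\cY^r_i=\frac{\chi_X}{24}\,t+o(t)$ as $t\to0$.
\end{enumerate}
\end{prob}

Compared with \cite[Problem 1]{AP}, we ask for more regularity: $\exp\cY_\mu$ has no zeros, no poles and no singularity at $\cX_\delta=1$. On the other hand, condition 3 is weaker than the bound $\cY_\mu=O(\log|t|)$ imposed there. Corollary \ref{cor} will show that this bound is in general impossible to satisfy, and that for almost all $\vph$ conditions 3 and 4 can be traded for $\cY_\mu=o(|t|)$. We do not impose the reflection property, since it will follow from the other conditions.

\section{Singularities of the known solutions}
\label{sec-old}

In \cite[\S4.1]{AP} the sum over D0-brane charge \eqref{kernel} is replaced by the function
\begin{equation}
\pi\,e^{-2\pi\I xu}\,(\cot\pi u+\I\epsilon),\qquad\epsilon\in\{0,\pm\},
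\label{APkernel}
\end{equation}
which is entire in $x$. It agrees with $\cK(u,x)$ at $x=0$ if $\epsilon=0$, and for $0<\pm x<1$ if $\epsilon=\pm$. However, the $n$-th multi-cover requires $x=n\vph$, which leaves this range at large $n$ unless $\vph=0$.

The effect is worse than an isolated singularity. Take the conifold with $0<\Re z<1$, $\Im z>0$ and $\vph<0$. In the sector containing $t\in-w\IR^+$, the solution of \cite{Br3}, as written in \cite[\S3]{AP}, is
\begin{equation}
\exp\cY_1=S_2(v-t\vth\,|\,w-t\vph,-t)\;e^{f(t)},
\end{equation}
where $f$ is rational with poles only at $0$, $w/\vph$ and $\infty$. The other prescriptions change only $f$ \cite[\S4.5]{AP}. The double sine $S_2(x|\omega_1,\omega_2)$ vanishes at $x=-k\omega_1-m\omega_2$ for integers $k,m\ge0$. This gives zeros at
\begin{equation}
\frac wt=\frac{\vth+k\vph+m}{z+k},\qquad k,m\ge0,
\end{equation}
and they accumulate at every point of $[\vph,\infty)$. The segment $w/t\in[\vph,0)$ lies inside our sector. Hence $\exp\cY_1$ fails to be meromorphic along the whole half-line from $t=w/\vph$ to infinity. By reflection, the same happens for $\vph>0$ in the opposite sector. This is why we keep the exact kernel \eqref{kernel}.

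\section{The regular solution}
\label{sec-new}

\subsection{Basic estimate}

Below, $C$ and $c$ are positive constants which may depend on the central charges, on $r$ and on the subsector. In this subsection and the next they do not depend on the fiber coordinates. We write $\|x\|$ for the distance from $x$ to $\IZ$.

As $\sigma$ runs over an admissible ray, $u_\beta$ keeps a positive distance from the integers, and $|\Im u_\beta|\ge c|\sigma|-C$. The only exception is the point $u_0=0$, where the factor $\kappa_\mu$ cancels the pole of $\cK$. The bound \eqref{Kbound} therefore gives
\begin{equation}
|\kappa_\mu\,\cK(u_\beta,x)|\le C\,(1+|\sigma|)^{d_\mu-1}\,e^{-c\|x\|\,|\sigma|}.
\end{equation}
Since $\Re(\sigma/t)\ge c|\sigma/t|$, the $n$-th term of \eqref{sol} is bounded by
\begin{equation}
\frac Cn\left(\frac1{A_n}+\frac1{A_n^{d_\mu}}\right),\qquad A_n=\|n\vph\|+\frac n{|t|}.
\label{est}
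\end{equation}
In particular it is at most $C(|t|+|t|^{d_\mu})/n^2$. Thus the series \eqref{sol} converges absolutely, uniformly in $(\vth,\vph)$. It defines a holomorphic function on $\IH_r$, which is periodic in all fiber coordinates and satisfies
\begin{equation}
|\cY^r_\mu(t)|\le C\bigl(|t|+|t|^{d_\mu}\bigr).
\label{crude}
\end{equation}

\subsection{Conformal limit}

At radius $R$, the equations of \cite{GMN} for an uncoupled spectrum reduce to the explicit integrals
\begin{equation}
\cY^{(R)}_\mu(t)=\frac1{2\pi\I}\sum_\gamma\Omega(\gamma)\,\gamma_\mu\int_{\ell_\gamma}\frac{\de t'}{t'}\,\frac{t}{t'-t}\,
\log\Bigl(1-\ex\bigl(\vth_\gamma-Z_\gamma/t'+R^2\bar Z_\gamma t'\bigr)\Bigr).
\label{GMN}
\end{equation}
The twistor parameter of \cite{GMN} is proportional to $Rt$. The kernel used there differs from ours by a constant, which amounts to a shift of the magnetic angles. The terms of \eqref{GMN} decay exponentially with $|Z_\gamma|$, so the sum is unambiguous.

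\begin{theorem}
\label{thm-limit}
For $t$ on an admissible ray $r$ and all real $(\vth,\vph)$,
\begin{equation}
\cY^r_i=\lim_{R\to0}\cY_i^{(R)},\qquad
\cY^r_0=\lim_{R\to0}\Bigl(\cY_0^{(R)}-c_R\,\frac tw\Bigr),
\end{equation}
where the constant $c_R$ is given in terms of the Bessel function $K_1$ by
\begin{equation}
c_R=-\frac{\chi_X}{24}+\sum_\gamma\Omega(\gamma)\sum_{n=1}^\infty\frac{\ex(n\vth_\gamma)}{\pi n}\,R|Z_\gamma|\,K_1(4\pi nR|Z_\gamma|).
\end{equation}
\end{theorem}

\begin{proof}
Put $t'=\I Z_\gamma/s$ and expand the logarithm. With $u=z_\beta+\I st/w$ and $\alpha=2\pi nR^2|w|^2/s$, one finds
\begin{equation}
\cY^{(R)}_\mu=\frac t{2\pi w}\sum_{\beta\in B_0}n_\beta\sum_{n=1}^\infty\frac{\ex(n\vth_\beta)}n\int_0^\infty\de s\,e^{-2\pi ns}
\sum_{k\in\IZ}\frac{\gamma_\mu\,\ex(kn\vph)}{u+k}\,e^{-\alpha|z_\beta+k|^2}.
\end{equation}
We have included the term $\beta=k=0$, which vanishes. For $\mu=0$ we write $\frac k{u+k}=1-\frac u{u+k}$. The first part integrates to $c_Rt/w$, with the term $\beta=k=0$ supplying $-\chi_X/24$. What remains is \eqref{sol} with $\sigma=st$, except that $\cK(u,x)$ is replaced by
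\begin{equation}
\cK_\alpha(u,x)=\sum_{k\in\IZ}\frac{\ex(kx)}{u+k}\,e^{-\alpha|z_\beta+k|^2}.
\end{equation}
By dominated convergence, it is enough to show that $\cK_\alpha\to\cK$ as $\alpha\to0$, and that $\kappa_\mu\cK_\alpha=O((1+|u|)^2)$ uniformly in $\alpha$ and $x$.

This is clear for the term $k=0$. For $k\ne0$ we use $\frac1{u+k}=\frac1k-\frac u{k(u+k)}$. Since $r$ is admissible, $|u+k|\ge c|z_\beta+k|\ge c'|k|$, so the second part is dominated by $C|u|/k^2$. In the first part we may replace $e^{-\alpha|z_\beta+k|^2}$ by $e^{-\alpha k^2}$. Indeed, the difference tends to zero with $\alpha$, and it is uniformly $O(1/|k|)$ because $|e^{-a}-e^{-b}|\le|\log(a/b)|$ for $a,b>0$. We are left with $2\I\sum_{k\ge1}e^{-\alpha k^2}\sin(2\pi kx)/k$. The series $\sum_k\sin(2\pi kx)/k$ converges and its partial sums are bounded uniformly in $x$. Summation by parts then gives both the bound and the limit.
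\end{proof}

\subsection{Behavior at infinity}

For $\vph=p/q$ in lowest terms, we introduce the polynomials
\begin{equation}
P_i(t)=-\frac{V_i(q\vth)}{8\pi^2q^2}\,\frac tw,\qquad
P_0(t)=-\frac{V(q\vth)}{8\pi^2q^3}\,\frac{t^2}{w^2}-\frac{v^i}{w}\,P_i(t),
\label{defP}
\end{equation}
where
\begin{equation}
V(\vth)=\sum_{\beta\in B_0}n_\beta\,\Li_3\bigl(\ex(\vth_\beta)\bigr),\qquad V_i=\frac{\partial V}{\partial\vth^i}.
\end{equation}
For irrational $\vph$, the irrationality exponent $\nu\in[2,\infty]$ is the supremum of those $\nu'$ for which $|\vph-p/q|<q^{-\nu'}$ has infinitely many solutions. It equals $2$ for almost all $\vph$.

\begin{theorem}
\label{thm-growth}
(a) If $\vph=p/q$, then
\begin{equation}
\cY^r_\mu(t)=\eta_rP_\mu(t)+O(\log|t|)\quad\text{as }t\to\infty,
\qquad
\lim_{\vph'\to\vph\pm0}\cY^r_\mu\big|_{\vph'}=\cY^r_\mu\big|_{\vph}\mp P_\mu .
\label{ratgrowth}
\end{equation}
(b) If $\vph$ is irrational, then $\cY^r_\mu$ is continuous at $(\vth,\vph)$ and $\cY^r_\mu=o(|t|^{d_\mu})$ as $t\to\infty$. Set
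\begin{equation}
\rho_i=1-\frac2\nu,\qquad\rho_0=2-\frac3\nu .
\end{equation}
The bound $\sup_\vth|\cY^r_\mu|=O(|t|^\rho)$ holds for every $\rho>\rho_\mu$. For every $\rho<\rho_\mu$ it fails for at least one of the rays $\pm r$.
\end{theorem}

\begin{proof}
(a) If $q\nmid n$, then $A_n\ge1/q+n/|t|$, and by \eqref{est} these terms add up to $O(\log|t|)$. If $q\mid n$, then
\begin{equation}
\kappa_\mu\cK=\pi\kappa_\mu\cot\pi u_\beta=-\I\pi\eta_r\kappa_\mu+O(e^{-c|\sigma|}).
\end{equation}
The error contributes at most $C\sum_nn^{-1}(1+n/|t|)^{-1}=O(\log|t|)$. In the main term the integrals are $\int_r\sigma^je^{-2\pi n\sigma/t}\de\sigma=(t/2\pi n)^{j+1}$ with $j=0,1$, and the sum over multiples $n$ of $q$ gives $\eta_rP_\mu$.

Now let $\vph'\to\vph\pm0$. Then $\cK(u,n\vph')$ tends to $\cK(u,n\vph)$ if $q\nmid n$, and to $\cK(u,n\vph)\pm\I\pi$ if $q\mid n$. Dominated convergence and the same integrals give the second formula.

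(b) Each term of \eqref{sol} is continuous at $(\vth,\vph)$, and the series converges uniformly. Each term is also bounded as $t\to\infty$, because $\|n\vph\|>0$. Dominated convergence then gives $\cY^r_\mu/t^{d_\mu}\to0$. The two statements about $\rho_\mu$ are proved in Appendix \ref{ap-dio}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}
\label{thm-RH}
For all real $(\vth,\vph)$, Problem \ref{probRH} has exactly one solution, namely \eqref{sol}. It satisfies the reflection property $\cY^{-r}_\mu(-\vth,-\vph,-t)=-\cY^r_\mu(\vth,\vph,t)$.
\end{theorem}

\begin{proof}
The poles of $\kappa_\mu\cK(u_\beta,n\vph)/w$ in the $\sigma$-plane are the points $\I Z_\gamma\in\ell_\gamma$ with $\gamma=\beta+k\delta\neq0$. There $u_\beta=-k$ and $\kappa_\mu=\gamma_\mu$, so the residue is $-\I\gamma_\mu\ex(nk\vph)$. We close the contour $r_1-r_2$ by large arcs which keep a fixed distance from the poles. On these arcs $\cK$ is bounded, while $e^{-2\pi n\sigma/t}$ is exponentially small for $t\in\IH_{r_1}\cap\IH_{r_2}$. Hence
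\begin{equation}
\cY^{r_1}_\mu-\cY^{r_2}_\mu=\sum_{n=1}^\infty\frac1n\sum_{\ell_\gamma\subset\Delta}\Omega(\gamma)\,\gamma_\mu\,\cX_\gamma^{\,n}.
\end{equation}
The double sum converges absolutely, since $|\cX_\gamma|\le e^{-c|Z_\gamma/t|}$. This proves condition 1.

Condition 2 and the first half of condition 3 follow from \eqref{crude}. The second half follows from Theorem \ref{thm-growth}, because $\eta_{-r}=-\eta_r$ and $\deg P_\mu\le d_\mu$. For condition 4, note that $w\kappa_0+v^i\kappa_i=-\I\sigma$. Uniformly in $x$, the function $-\I\sigma\cK(u_\beta,x)$ is $O(\sigma)$ for $\beta\ne0$ and $-w+O(\sigma)$ for $\beta=0$. Therefore
\begin{equation}
w\cY^r_0+v^i\cY^r_i=-n_0\sum_{n=1}^\infty\frac t{4\pi^2n^2}+O(t^2)=\frac{\chi_X}{24}\,t+O(t^2).
\end{equation}
The reflection property follows from the substitution $(\beta,\sigma)\to(-\beta,-\sigma)$ and from $\cK(-u,-x)=-\cK(u,x)$.

For uniqueness we adapt the Liouville argument of \cite{Br1}. The difference $D_\mu$ of two solutions has no jumps, so it is holomorphic on $\IC^\times$. Finitely many closed subsectors cover $\IC^\times$. Thus $D_\mu$ is entire and vanishes at $0$ by condition 2, and it is a polynomial of degree at most $d_\mu$ by condition 3. The second half of condition 3 removes its coefficient of $t^{d_\mu}$. This leaves $D_i=0$ and $D_0\propto t$, and condition 4 gives $D_0=0$.
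\end{proof}

The same argument shows that a solution of conditions 1 and 2 with logarithmic growth, if there is one, coincides with \eqref{sol} up to a multiple of $t$ in $\cY_0$.

\begin{corollary}
\label{cor}
(a) If $\vph$ is irrational and $\nu<3$, then \eqref{sol} is the only family which satisfies conditions 1 and 2 and $\cY_\mu^r=o(|t|)$ at infinity.

(b) Let $\vph=p/q$. Meromorphic Darboux coordinates with the jumps \eqref{jump} and with $|t|^{-M}<|\exp\cY^r_\mu|<|t|^M$ at large $|t|$, for some $M$, exist if and only if
\begin{equation}
V(q\vth)=0\qquad\text{and}\qquad V_i(q\vth)=0\quad\text{for all }i.
\label{crit}
\end{equation}
\end{corollary}

\begin{proof}
(a) We have $\rho_\mu<1$, so \eqref{sol} is $o(|t|)$. An entire function which is $o(|t|)$ and vanishes at $0$ is zero.

(b) If \eqref{crit} holds, then $P_\mu=0$ and \eqref{sol} has the required growth. Conversely, take $r_1$ and $r_2$ on the two sides of $\ell_\delta$. By \eqref{ratgrowth}, the right-hand side of \eqref{jump} is $2P_\mu+O(\log|t|)$. If some solution has polynomial growth, then $\Re P_\mu=O(\log|t|)$ in an open sector. Since $P_\mu(0)=0$, this forces $P_\mu=0$.
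\end{proof}

\subsection{$\tau$ function and Plebanski potential}

Write $\partial_0=\partial/\partial w$ and $\partial_i=\partial/\partial v^i$. A $\tau$ function \cite{Br1,AP} is a local solution of
\begin{equation}
\partial_\mu\log\tau^r=-\partial_t\cY^r_\mu
\label{taueq}
\end{equation}
which is invariant under a common rescaling of $v^i$, $w$ and $t$. These conditions fix it up to a factor depending only on $(\vth,\vph)$.

\begin{theorem}
\label{thm-tau}
For all real $(\vth,\vph)$, a $\tau$ function is given by
\begin{equation}
\log\tau^r=\sum_{\beta\in B_0}n_\beta\,\cT_\beta+\sum_{\beta\in B}n_\beta\,\cL_\beta-\frac{\chi_X}{24}\log\frac wt,
\label{tau}
\end{equation}
where
\begin{align}
\cT_\beta&=\sum_{n=1}^\infty\frac{\ex(n\vth_\beta)}{4\pi^2\I n^2w}\int_r\de\sigma\Bigl(1+\frac{2\pi n\sigma}t\Bigr)e^{-2\pi n\sigma/t}
\Bigl(\cK(u_\beta,n\vph)-\frac{\delta_{\beta,0}}{u_\beta}\Bigr),
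\\
\cL_\beta&=-\sum_{n=1}^\infty\frac{\ex(n\vth_\beta)}{4\pi^2n^2}\int_{1/2}^{z_\beta}\de u\,\cK(u,n\vph),
\end{align}
and the path in the last integral avoids $\IZ$. As $t\to0$, there is an asymptotic expansion
\begin{equation}
\sum_{\beta\in B_0}n_\beta\cT_\beta\ \sim\ \sum_{m\ge3}\frac{t^{m-2}}{2m(m-2)}\sum_\gamma\Omega(\gamma)\,\frac{B_m(\{\vth_\gamma\})}{Z_\gamma^{m-2}}.
\label{tauexp}
\end{equation}
Here $B_m$ is the Bernoulli polynomial, and for $m=3$ the sum over $k$ is symmetric, as in \eqref{kernel}.
\end{theorem}

\begin{proof}
Scale invariance is evident. Fix $\beta$ and $n$, and set $a=2\pi n/t$ and $F(\sigma)=\kappa_\mu\cK(u_\beta,n\vph)/w$. Direct differentiation gives $\partial_\mu(\cK/w)=-\I\partial_\sigma F$. The subtracted term $1/(wu_0)=1/(\I\sigma)$ does not depend on the moduli. After an integration by parts, the $n$-th term of $\partial_\mu\cT_\beta$ is
\begin{equation}
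\ex(n\vth_\beta)\left[\frac{F(0)}{4\pi^2n^2}-\frac1{t^2}\int_r\de\sigma\,\sigma\,e^{-a\sigma}F(\sigma)\right].
\end{equation}
The integrals add up to $-\partial_t\cY^r_\mu$. For $\beta\ne0$ the boundary term cancels against $\partial_\mu\cL_\beta$. For $\beta=0$ it is non-zero only if $\mu=0$. In that case $F(0)=-1/w$, and it cancels against the last term of \eqref{tau}.

By \eqref{Kbound} and Cauchy's estimates, each $\sigma$-derivative of $\cK-\delta_{\beta,0}/u_\beta$ is bounded on $r$, uniformly in $n$. We may therefore insert its Taylor expansion at $\sigma=0$, and use $\int_r(1+a\sigma)e^{-a\sigma}\sigma^j\de\sigma=(j+2)\,j!/a^{j+1}$. With $m=j+3$, the coefficient of $t^{m-2}$ is
\begin{equation}
-\frac{(m-1)\,(m-3)!}{(2\pi\I)^m}\sum_\gamma\Omega(\gamma)\,\frac{\Li_m(\ex(\vth_\gamma))}{Z_\gamma^{m-2}}.
\end{equation}
For $m=3$ the sums over $n$ and $k$ can be exchanged because the partial sums in \eqref{kernel} are bounded uniformly in $x$. Averaging over $\pm\gamma$ and applying \eqref{inversion} gives \eqref{tauexp}.
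\end{proof}

The coefficient of $t$ in \eqref{tauexp} is $\I W/\pi$, where
\begin{equation}
W=-\frac{\pi\I}6\sum_\gamma\Omega(\gamma)\,\frac{B_3(\{\vth_\gamma\})}{Z_\gamma}.
\label{W}
\end{equation}
This is the formula for the Plebanski potential of a finite spectrum \cite{APh}, which is thus seen to converge everywhere on the real torus. It is not smooth in $\vph$, and we do not claim that it defines a metric in that direction.

\subsection{Comparison with earlier solutions}

At $\vph=0$ the kernel is $\pi\cot\pi u$. The functions \eqref{sol}, \eqref{tau} and \eqref{W} then reduce to the principal value solution of \cite{AP}, up to a constant in $\log\tau$. In particular, on the zero section they are related to the topological string as explained in \cite[\S5]{AP}. The limits $\vph\to\pm0$ replace the kernel by $\pi(\cot\pi u\pm\I)$, which is \eqref{APkernel} at $x=0$ with $\epsilon=\pm$. On the locus $\vph=0$, the three prescriptions are therefore the value and the two one-sided limits of a single family.

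The discontinuities do not come from our way of summing. By Corollary \ref{cor}(a), any family of solutions with $\cY_\mu=o(|t|)$ for almost all $\vph$ agrees with \eqref{sol} for almost all $\vph$. By \eqref{ratgrowth}, it is then discontinuous at each rational point where \eqref{crit} fails.

On the zero section $V_i(0)=0$ by the symmetry of $B$, and \eqref{crit} becomes
\begin{equation}
\sum_{\beta\in B}n_\beta=\chi_X.
\label{critzero}
\end{equation}
This condition appeared in \cite[\S3]{AP} as the cancellation of a divergence. It holds for the conifold. There our solution has polynomial growth, so it is the one of \cite{Br2}, and Theorem \ref{thm-limit} identifies that solution with the conformal limit, as anticipated in \cite{AST}. The condition fails for the suspended pinch point, where the two sides are $2$ and $3$. It also fails for a flopping curve of length one and width $\mathsf w\ge2$, where they are $2\mathsf w$ and $2$. In such cases no solution has polynomial growth. In particular, the growth bound claimed in \cite[Lemma 2.4 and Theorem 2.6]{Kos} can hold for the full solution only under the extra hypothesis \eqref{critzero}.

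\section{Relation to multiple sine functions}
\label{sec-sine}

In this section we evaluate \eqref{sol} in closed form. The idea of cutting a cone along a continued fraction and attaching a double sine to each piece goes back to Shintani \cite{Shi}. For rational cones it leads to the generalized multiple sines of \cite{TW} and to the modular quantum dilogarithm studied in \cite{SS,Kopp}. In our case the slope of the cone is $\vph$, which need not be rational.

\subsection{Product over the continued fraction}

Assume that $\Re z_\beta\notin\IZ$ for all $\beta\in B$, so that $r=w\IR^+$ is admissible. Every other admissible ray is reached from this one by finitely many jumps, possibly after a reflection. For a polynomial $L$ of degree at most one, define
\begin{equation}
Y_L(v,w,\vth,\vph;t)=\frac1{2\pi w}\sum_{n\ne0}\frac{\ex(n\vth)}{|n|}\int_r\de\sigma\,e^{-2\pi|n|\sigma/t}\,L(-u)\,\cK(u,n\vph),
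\quad u=\frac{v+\I\sigma\sgn n}w .
\label{YL}
\end{equation}
For $\beta\in B$, choose $k_\beta\in\IZ$ such that $0<\Re z_\beta+k_\beta<1$. We combine $\beta$ with $-\beta$ in \eqref{sol}, using $\cK(-u,-x)=-\cK(u,x)$ and $\cK(u,x)=\ex(x)\cK(u+1,x)$. The result is
\begin{equation}
\cY^r_\mu=\sum_{\beta\in B/\pm}n_\beta\,Y_{L}(v_\beta+k_\beta w,\,w,\,\vth_\beta+k_\beta\vph,\,\vph;t)
-\delta_{\mu,0}\,\frac{\chi_X}2\,Y_{L}(0,w,0,\vph;t).
\end{equation}
Here $L(k)=\beta_i$ for $\mu=i$, and $L(k)=k+k_\beta$ for $\mu=0$, with $L(k)=k$ in the last term. So it suffices to compute $Y_L$ in two cases: either $z=v/w$ satisfies $0<\Re z<1$, or $z=0$ and $L(k)=k$.

Let $p_j/q_j$, $j\ge0$, be the convergents of $\vph$, and set $(p_{-1},q_{-1})=(1,0)$. The list is finite when $\vph$ is rational. With $\hv=v/t$ and $\hw=w/t$, we introduce the periods
\begin{equation}
\omega_j=q_j\hw+p_j-q_j\vph .
\end{equation}
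For each $j\ge0$, let $a$ be the even and $b$ the odd element of $\{j-1,j\}$, so that $p_bq_a-p_aq_b=1$. Define
\begin{equation}
x_j=\hv+\{q_b\vth\}\,\omega_a+(1-\{q_a\vth\})\,\omega_b,\qquad
k_j=\{q_b\vth\}\,q_a+(1-\{q_a\vth\})\,q_b,
\end{equation}
and
\begin{equation}
\Sigma_j=L(k_j)\log S_2(x_j|\omega_a,\omega_b)+L'\sum_{l=a,b}q_l\,\log S_3(x_j+\omega_l|\omega_l,\omega_a,\omega_b),
\end{equation}
where $L'$ is the slope of $L$. Finally, $[F]_+$ denotes $F$ minus the unique expression $A/t+A'$ for which the difference tends to $0$ as $t\to0$ along $r$. For $j\ge1$, homogeneity shows that $\Sigma_j$ is regular at $t=0$, so one just subtracts its value there.

\begin{theorem}
\label{thm-cf}
For all real $(\vth,\vph)$ and all real $\hw>1/(1-\Re z)$,
\begin{equation}
Y_L(v,w,\vth,\vph;t)=\sum_{j\ge0}(-1)^{j+1}\,[\Sigma_j]_+ .
\label{cf}
\end{equation}
The sum is finite for rational $\vph$ and converges for irrational $\vph$.
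\end{theorem}

This determines $Y_L$ on $\IH_r$ by analytic continuation. For $0\le\vph<1$ the term $j=0$ has the periods $\hw-\vph$ and $1$, which up to a sign are those appearing in \cite{Br3,AP}. The terms with $j\ge1$ have no counterpart there.

\subsection{Proof of the product formula}

For a slope $\phi$, let $\cC(\phi)$ be the set of $(k,m)\in\IZ^2$ with $k\ge0$ and $m>\vth+k\phi$. Let $D_j$ be the set of integer points of the form
\begin{equation}
(k,m)=(0,\vth)+\alpha_a\,(q_a,p_a)+\alpha_b\,(q_b,p_b),\qquad\alpha_a\ge0,\quad\alpha_b>0 .
\label{Dj}
\end{equation}
Then $D_0=\cC(p_0/q_0)$, and $D_j=\cC(p_a/q_a)\setminus\cC(p_b/q_b)$ for $j\ge1$. In terms of indicator functions this gives
\begin{equation}
\mathbf 1_{\cC(p_J/q_J)}=\sum_{j=0}^J(-1)^j\,\mathbf 1_{D_j}.
\label{telescope}
\end{equation}
Since $(0,1)=-q_b(q_a,p_a)+q_a(q_b,p_b)$, the point \eqref{Dj} is integral precisely when $\alpha_a\in\{q_b\vth\}+\IZ$ and $\alpha_b\in1-\{q_a\vth\}+\IZ$. At this point
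\begin{equation}
\lambda:=\hv+k\hw+m-\vth-k\vph=\hv+\alpha_a\omega_a+\alpha_b\omega_b .
\end{equation}
The periods are positive, and $\omega_l\ge q_l(\hw-1)$ for all $l\ge-1$. For $s>0$ we can sum the geometric series and get
\begin{equation}
g_j(s):=\sum_{D_j}L(k)\,e^{-s\lambda}=\frac{e^{-sx_j}}{(1-e^{-s\omega_a})(1-e^{-s\omega_b})}
\left[L(k_j)+L'\sum_{l=a,b}\frac{q_l\,e^{-s\omega_l}}{1-e^{-s\omega_l}}\right].
\end{equation}
Clearly $\Re x_j>0$. Moreover, $x_j-\omega_a-\omega_b$ is the value of $\lambda$ at an integer point with $\alpha_a<0$ and $\alpha_b\le0$. Such a point has $k\le-1$, so that $\Re\lambda\le\Re\hv-(\hw-1)<0$. The representation \eqref{sine} therefore applies, and gives $\Sigma_j=-\Pf g_j(s)\,\de s/s$.

Now fix $J$ and put $\xi=\vph-p_J/q_J$. Then $\lambda=\hv+k(\hw-\xi)+m-\vth-kp_J/q_J$. By \eqref{telescope}, $\sum_{j\le J}(-1)^jg_j$ is the function $g$ of Proposition \ref{prop-cone} in Appendix \ref{ap-wor}, for the slope $p_J/q_J$ and with $w$ replaced by $w-t\xi$. Setting $z'=v/(w-t\xi)$, which still satisfies the hypothesis of that proposition, we obtain
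\begin{equation}
\sum_{j=0}^J(-1)^{j+1}\Sigma_j=Y_L(v,w-t\xi,\vth,p_J/q_J;t)+(\hw-\xi)f(z')+h(z').
\end{equation}
We apply $[\,\cdot\,]_+$ to this identity. The first term on the right is $O(t)$, so it is unchanged. The second is $1/t$ times a holomorphic function of $t\xi$ which does not depend on $J$, so it becomes $O(\xi^2)$. The third becomes $h(z')-h(z)=O(|\xi|\log2q_J)$. When $z=0$, the last two contributions vanish. Hence, at fixed $t$,
\begin{equation}
\sum_{j=0}^J(-1)^{j+1}[\Sigma_j]_+=Y_L(v,w-t\xi,\vth,p_J/q_J;t)+O\bigl(|\xi|\log2q_J\bigr).
\end{equation}
If $\vph$ is rational, the last convergent has $\xi=0$ and \eqref{cf} follows. If $\vph$ is irrational, we let $J\to\infty$. The error tends to zero because $|\xi|\le q_J^{-2}$. The main term tends to $Y_L(v,w,\vth,\vph;t)$ by dominated convergence, since $\cK(u,x)$ is continuous at each $x=n\vph$. \qed

\appendix

\section{Classical identities}
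\label{ap-id}

\subsubsection*{The kernel}

Equation \eqref{kernel} is the Fourier series of the periodic function $x\mapsto e^{-2\pi\I u\{x\}}$. At the jump $x\in\IZ$ this series converges to the mean of the two limits. If $u$ stays at a fixed positive distance from $\IZ$, then $|\sin\pi u|\ge c\,e^{\pi|\Im u|}$. Since $|\{x\}-\frac12|=\frac12-\|x\|$, it follows that
\begin{equation}
|\cK(u,x)|\le C\,e^{-2\pi\|x\|\,|\Im u|},\qquad x\in\IR .
\label{Kbound}
\end{equation}
We write $\Pf$ for the average of the integrals along $\IR+\I0$ and $\IR-\I0$. With $y=e^{-s}$, Euler's integral $\int_0^\infty y^{u-1}\de y/(1+Ay)=\pi A^{-u}/\sin\pi u$, valid for $|\arg A|<\pi$, gives
\begin{equation}
\Pf\de s\,\frac{e^{-us}}{1-\ex(x)\,e^{-s}}=\cK(u,x),\qquad0<\Re u<1 .
\label{Euler}
\end{equation}
For $x\in\IZ$, the integral along $\IR-\I0$ alone equals $\pi\cot\pi u+\I\pi=2\pi\I/(1-\ex(-u))$.

\subsubsection*{Polylogarithms and multiple sines}

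For real $x$ and $m\ge2$,
\begin{equation}
\Li_m(\ex(x))+(-1)^m\Li_m(\ex(-x))=-\frac{(2\pi\I)^m}{m!}\,B_m(\{x\}).
\label{inversion}
\end{equation}
For positive periods and $0<\Re x<\omega_1+\dots+\omega_m$, the multiple sine function is given by \cite{Nar}
\begin{equation}
\log S_m(x|\omega_1,\dots,\omega_m)=-\Pf\frac{\de s}s\,\frac{e^{-xs}}{\prod_l(1-e^{-\omega_ls})}.
\label{sine}
\end{equation}
This also fixes our branch of the logarithm. We shall further use, for $n\ge1$ and $|\Im s|<2\pi$,
\begin{equation}
\frac1{s\mp2\pi\I n}=\pm\I\int_0^\infty\de y\,e^{-2\pi ny\mp\I sy}.
\label{Laplace}
\end{equation}

\section{Details on the order of growth}
\label{ap-dio}

Here we complete the proof of Theorem \ref{thm-growth}(b). We write $d=d_\mu$ and $\veps=1/|t|$, so that $\rho_\mu=d-(d+1)/\nu$. Constants may now depend on $\vph$, but not on $\vth$.

\subsubsection*{Upper bound}

For $\nu=\infty$ the bound is \eqref{crude}. Otherwise fix $\nu'>\nu$, so that $|\vph-p/q|\ge c\,q^{-\nu'}$ for all fractions. By \eqref{est}, it suffices to show that for $d=1,2$
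\begin{equation}
\sum_{n\ge1}\frac1{nA_n^d}=O\bigl(\veps^{-d+(d+1)/\nu'}\bigr).
\label{diosum}
\end{equation}
Let $m$ be the integer nearest to $n\vph$, and write $m/n=p/q$ in lowest terms. Then $q\mid n$ and $A_n=n(|\vph-p/q|+\veps)$. The sum is thus at most
\begin{equation}
\zeta(d+1)\sum_{p/q}\frac1{q^{d+1}\bigl(|\vph-p/q|+\veps\bigr)^d},
\end{equation}
where $p/q$ runs over reduced fractions with $|q\vph-p|<\frac12$.

Consider the block $Q\le q<2Q$, where $Q$ is a power of $2$. It contains at most $Q$ fractions, with mutual distances larger than $1/(4Q^2)$. The one nearest to $\vph$ lies at distance at least $cQ^{-\nu'}$, and the $l$-th of the others lies at distance at least $l/(8Q^2)$. The block therefore contributes at most
\begin{equation}
\frac C{Q^{d+1}}\left[\frac1{(Q^{-\nu'}+\veps)^d}+\sum_{l=1}^Q\frac1{(l/Q^2+\veps)^d}\right].
\end{equation}
Since $d\nu'>d+1$, the first term grows geometrically up to $Q\approx\veps^{-1/\nu'}$ and decays geometrically afterwards. Its sum over $Q$ has the size claimed in \eqref{diosum}. For $d=2$, the second term is at most $C\min(Q,1/(Q\veps))$, and its sum is $O(\veps^{-1/2})$. For $d=1$, it is at most $C\min(\log2Q,1/(Q\veps))$, and its sum is $O(\log^2\veps)$. Both sums obey \eqref{diosum}, because $\nu'>2$.

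\subsubsection*{Lower bound}

Fix $0<\nu'<\nu$. There are infinitely many reduced fractions with $|\vph-p/q|\le\min(q^{-\nu'},q^{-2})$. Passing to a subsequence, and replacing $r$ by $-r$ if necessary, we may assume that $\xi=\vph-p/q$ has the sign $-\eta_r$. We take $t\in r$ with $\veps=|\xi|$, so that $q\veps\to0$.

Choose $\beta\in B$, with $\beta_i\ne0$ if $\mu=i$, which is the shortest element of $B$ in its direction. We shall estimate the Fourier coefficient of $\ex(q\vth_\beta)$ in $\cY^r_\mu$, viewed as a function of $\vth$. It comes from the pairs $(\beta',n)$ with $n\beta'=q\beta$.

If $\beta'\ne\beta$, then $\beta'=\lambda\beta$, where $\lambda>1$ belongs to a fixed finite set of rationals. The number $np/q=p/\lambda$ has bounded denominator, and it is not an integer because $0<n<q$. Thus $\|n\vph\|\ge c$ for large $q$, and these terms are $O(1/q)$ by \eqref{est}.

In the remaining term $n=q$. By \eqref{kernel} and our choice of sign,
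\begin{equation}
\cK(u_\beta,q\vph)=-2\pi\I\,\eta_r\,\ex(-q\xi u_\beta)+O(e^{-c|\sigma|}),
\end{equation}
and the error again contributes $O(1/q)$. Put $D=2\pi q\,(1/t-\xi/w)$, so that $|D|\le Cq\veps$. The main term is
\begin{equation}
-\frac{\I\eta_rn_\beta\,\ex(-q\xi z_\beta)}{qw}\int_r\de\sigma\,\kappa_\mu\,e^{-D\sigma}.
\end{equation}
The integral equals $\beta_i/D$ for $\mu=i$, and $-z_\beta/D-\I/(wD^2)$ for $\mu=0$. As $D\to0$, the Fourier coefficient has modulus at least $c\,q^{-1}(q\veps)^{-d}$ for large $q$. Along this sequence of values of $t$ we conclude that
\begin{equation}
\sup_\vth|\cY^r_\mu(t)|\ \ge\ c\,\frac{|t|^d}{q^{d+1}}\ \ge\ c\,|t|^{d-(d+1)/\nu'} .
\end{equation}
Since $\nu'$ can be taken arbitrarily close to $\nu$, the proof is complete. Note that this bound concerns the supremum, and does not exclude slower growth at special values of $\vth$.

\section{Integral representations of Woronowicz type}
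\label{ap-wor}

\subsubsection*{Rational cones}

The next proposition extends Woronowicz' formula for the quantum dilogarithm \cite{Wor,GK} to any rational slope, any real shift and any linear weight.

\begin{proposition}
\label{prop-cone}
Let $\phi=p/q$ and $\hw>0$. Assume either that $0<\Re z<1$, or that $z=0$ and $L(k)=k$. Let $g$ be the meromorphic continuation from $s>0$ of
\begin{equation}
g(s)=\sum_{(k,m)\in\cC(\phi)}L(k)\,e^{-s(\hv+k\hw+m-\vth-k\phi)} .
\end{equation}
Then
\begin{equation}
\Pf\frac{\de s}s\,g(s)=Y_L(v,w,\vth,\phi;t)+\hw f(z)+h(z),
\end{equation}
where $f$ and $h$ do not depend on $\hw$, and $f$ does not depend on $\vth$ or $\phi$. Both are holomorphic in the strip $0<\Re z<1$, and $h'(z)=O(\log2q)$ locally uniformly there.
\end{proposition}

\begin{proof}
For $x=\vth+k\phi$, the sum over $m>x$ gives
\begin{equation}
\frac{e^{s\{x\}}}{e^s-1}=\frac1s+B_1(\{x\})+\sum_{n\ne0}\frac{s\,\ex(nx)}{2\pi\I n\,(s-2\pi\I n)} .
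\label{Fourier}
\end{equation}
This holds for all real $x$. Indeed, the left-hand side minus $B_1(\{x\})$ is continuous and periodic in $x$, and the remaining terms form its absolutely convergent Fourier series.

After rescaling $s$ by $\hw$, the first two terms of \eqref{Fourier} produce $\hw f(z)$ and $h(z)$, with
\begin{equation}
f=\Pf\frac{\de s}{s^2}\sum_{k\ge0}L(k)\,e^{-s(z+k)},\qquad
h=\Pf\frac{\de s}s\sum_{k\ge0}L(k)\,B_1(\{\vth+k\phi\})\,e^{-s(z+k)} .
\end{equation}
Here and below, each sum over $k$ is an exponential times a rational function of $e^{-s}$, and is continued as such. It decays exponentially as $\Re s\to\pm\infty$.

In the last term of \eqref{Fourier} we insert \eqref{Laplace}. The sum over $k$ depends on $n$ only modulo $q$. On the lines $\IR\pm\I\veps$ with small $\veps$, the sum over $n$ and the two integrals therefore converge absolutely. With $u=z+\I y\sgn(n)/\hw$, the result is
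\begin{equation}
\sum_{n\ne0}\frac{\ex(n\vth)}{2\pi|n|\hw}\int_0^\infty\de y\,e^{-2\pi|n|y}\;\Pf\de s\sum_{k\ge0}L(k)\,\ex(nk\phi)\,e^{-s(u+k)} .
\end{equation}
Write $L(k)=L(-u)+L'\cdot(u+k)$. The second part is a total derivative in $s$ and drops out. By \eqref{Euler}, the inner integral is then $L(-u)\cK(u,n\phi)$. When $L(k)=k$, this identity extends by analyticity to $|\Re u|<1$. Setting $\sigma=ty$, we recognize \eqref{YL}.

The same evaluation, applied to each residue class of $k$ modulo $q$, gives
\begin{equation}
h'(z)=-L(-z)\sum_{k=0}^{q-1}B_1(\{\vth+k\phi\})\,\frac\pi q\cot\frac{\pi(z+k)}q .
\end{equation}
The $k$-th term is $O\bigl(\frac1{k+1}+\frac1{q-k}\bigr)$, which proves the bound.
\end{proof}

\subsubsection*{Triple sine with two equal periods}

The same computation settles \cite[Conjecture 1]{AP}. Evaluating the residue at $s=0$ in \eqref{sine}, we have
\begin{equation}
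\begin{split}
\cF(x|\omega_1,\omega_2)&:=\log S_3(x|\omega_1,\omega_1,\omega_2)+\frac{\pi\I}6B_{3,3}(x|\omega_1,\omega_1,\omega_2)\\
&\phantom{:}=-\int_{\IR-\I0}\frac{\de s}s\,\frac{e^{-xs}}{(1-e^{-\omega_1s})^2(1-e^{-\omega_2s})},
\end{split}
\label{defF}
\end{equation}
where $B_{3,3}$ is the multiple Bernoulli polynomial, normalized as in \cite{Nar,AP}.

\begin{proposition}
\label{prop-conj}
Let $\omega>0$, $0<\Re z<1$ and $\Im z>0$. Put $Q=\ex(z)$ and $u_\pm=z\pm\I y/\omega$. Then
\begin{align}
\cF(\omega z+\omega|\omega,1)={}&-\frac z2\log(1-Q)-\frac{\omega z+\frac12}{2\pi\I}\,\Li_2(Q)-\frac\omega{2\pi^2}\,\Li_3(Q)
\nonumber\\
&+\frac\I\omega\int_0^\infty\de y\,\log(1-e^{-2\pi y})\sum_\pm\frac{u_\pm}{\ex(-u_\pm)-1},
\label{W1}\\
\cF(\omega z+1|1,\omega)={}&\frac{\omega^2}{4\pi^2}\,\Li_3(Q)-\frac1{12}\log(1-Q)
\nonumber\\
&+\int_0^\infty\frac{\de y}{4\pi\I\omega}\bigl(\Li_2(e^{-2\pi y})+2\pi y\,\Li_1(e^{-2\pi y})\bigr)(\cot\pi u_+-\cot\pi u_-).
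\label{W2}
\end{align}
\end{proposition}

\begin{proof}
All integrals over $s$ are taken along $\IR-\I0$. Let $E(s)=e^{-zs}/(1-e^{-s})$. Closing the contour in the lower half-plane gives
\begin{equation}
I_m:=\int s^{-m}E(s)\,\de s=(-2\pi\I)^{1-m}\,\Li_m(Q).
\end{equation}

The left-hand side of \eqref{W1} is $-\int G(\omega s)\,(1-e^{-s})^{-1}\de s/s$, where $G=\sum_{k\ge0}k\,e^{-s(z+k)}=-E'-zE$. We expand $(1-e^{-s})^{-1}=1+(e^s-1)^{-1}$ by means of \eqref{Fourier} at $x=0$. Since $\int s^{-m}G\,\de s=-mI_{m+1}-zI_m$, the terms $\frac1s+\frac12$ give $\omega(2I_3+zI_2)+\frac12(I_2+zI_1)$. This is the first line of \eqref{W1}. The sum over $n$ is treated as in Proposition \ref{prop-cone}. The inner integral is now $-2\pi\I u_\pm/(1-\ex(-u_\pm))$, which gives the second line.

The left-hand side of \eqref{W2} is $-\sum_{n\in\IZ}\int E(\omega s)\,(s-2\pi\I n)^{-2}\de s/s$. The term $n=0$ gives $-\omega^2I_3$. For $n\ge1$, partial fractions and \eqref{Laplace} give
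\begin{equation}
\frac1{s(s\mp2\pi\I n)^2}=\frac1{4\pi^2n^2}\left[-\frac1s\pm\I\int_0^\infty\de y\,(1+2\pi ny)\,e^{-2\pi ny\mp\I sy}\right].
\end{equation}
The terms $1/s$ add up to $I_1/12$. The others produce the integral in \eqref{W2}, by \eqref{Euler}.
\end{proof}

After rescaling the periods, \eqref{W1} is the first formula of \cite[Conjecture 1]{AP}. Once the two cotangents are put over a common denominator, \eqref{W2} is the second formula, with one correction: in the variables of \cite{AP}, the argument of $\Li_3$ should be $e^{2\pi\I(z-\omega_1)/\omega_2}$ instead of $e^{2\pi\I z/\omega_2}$. The identity \eqref{W2} is also essentially contained in \cite[Theorem 2.1(ii)]{ASTT}, where the Borel sum of the conifold free energy is identified with a triple sine integral.

\end{document}
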